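\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Zero products without boundary continuity]{Zero products of Bergman--Toeplitz operators with harmonic symbols without boundary continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a product of three Toeplitz operators with bounded
harmonic symbols on the Bergman space of the disk has finite rank only
if one symbol is zero. No boundary regularity is assumed. In this
generality the conclusion was known for two factors. The proof shows
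that a finite-rank relation itself forces one half of an outer symbol to
be smooth near almost every boundary point. A local differential
identity and Privalov's theorem then give a contradiction. For any
number of factors, we reach the same conclusion when the co-analytic
parts have Taylor expansions of finite order on a common set of positive
measure. The analytic parts may be arbitrary.
\end{abstract}
\maketitle

\section{Introduction}\label{S1}

Two nonzero Toeplitz operators on the Hardy space $H^2(\mathbb T)$ have
a nonzero product. This theorem of Brown and Halmos
\cite{BrownHalmos1964} dates from 1964, and Aleman and Vukoti\'c
\cite{AlemanVukotic2009} extended it to all finite products in 2009.
Both results hold for arbitrary symbols in $L^\infty(\mathbb T)$. The
Poisson integral identifies these symbols with the bounded harmonic
functions on the unit disk $\mathbb D$, so the question has a direct
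counterpart on the Bergman space $A^2=A^2(\mathbb D)$.

\begin{problem}\label{Q1}
Suppose that $\varphi_1,\ldots,\varphi_N$ are bounded harmonic functions
on $\mathbb D$ and
$$
T_{\varphi_1}\cdots T_{\varphi_N}=0\quad\text{on }A^2.
$$
Is one of the functions $\varphi_j$ identically zero?
\end{problem}

Ahern and \v{C}u\v{c}kovi\'c \cite{AhernCuckovic2001} settled the case
$N=2$ in 2001. Guo, Sun, and Zheng \cite{GuoSunZheng2007} obtained the
same conclusion when the product of the two operators has finite rank.
Work on longer products has relied on boundary continuity. Choe and Koo
\cite{ChoeKoo2006} treated harmonic symbols on the unit ball under
H\"older conditions, with the number of factors bounded in terms of the
dimension. Wang and Zhao \cite{WangZhao2026} recently allowed any number
of factors, provided that all symbols are continuous on the closed ball.
On the Fock space, Liu, Qin, and Huang \cite{LiuQinHuang2026} proved the
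finite-product theorem for harmonic symbols of exponential type, while
Qin \cite{Qin2026} found zero products of two bounded non-harmonic
symbols in dimension at least two. To our knowledge, Problem \ref{Q1}
has remained open for every $N\ge3$.

The role of continuity is easy to describe. A zero product implies that
the boundary zero sets of the symbols cover almost all of $\mathbb T$.
For continuous symbols, one of these sets contains an arc. The
corresponding symbol extends across that arc, and a local analysis
becomes possible. For bounded symbols, each zero set and its complement
may both meet every arc in positive measure.

We solve Problem \ref{Q1} for three factors, in the stronger finite-rank
form. Here $dA$ is normalized area measure, $P$ is the orthogonal
projection of $L^2(\mathbb D,dA)$ onto $A^2$, and
$T_\varphi h=P(\varphi h)$.

\begin{samepage}
\begin{theorem}\label{T1}
For bounded harmonic functions $\varphi_1,\varphi_2,\varphi_3$ on
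$\mathbb D$, these three statements are equivalent.
\begin{enumerate}
\item\label{T1a} $T_{\varphi_1}T_{\varphi_2}T_{\varphi_3}=0$ on $A^2$.
\item\label{T1b} $T_{\varphi_1}T_{\varphi_2}T_{\varphi_3}$ has finite rank.
\item\label{T1c} One of $\varphi_1,\varphi_2,\varphi_3$ is identically zero.
\end{enumerate}
\end{theorem}
\end{samepage}

Our second result allows any number of factors. Let
$\mathcal H=\bigcap_{q<\infty}H^q$ be the intersection of the Hardy
spaces. By the M.~Riesz theorem, a bounded harmonic function can be
written as $f+\overline g$ with $f,g\in\mathcal H$. For an integer
$m\ge1$, we call $g\in\mathcal H$ \emph{$m$-regular} at
$\zeta\in\mathbb T$ if
$$
\frac{g-p_0}{(z-\zeta)^m}\in\mathcal H
$$
for some polynomial $p_0$ of degree less than $m$. This holds, for
instance, if $g^{(m)}$ is bounded in $\mathbb D$ near $\zeta$.

\begin{theorem}\label{T2}
Let $\varphi_j=f_j+\overline{g_j}$, $1\le j\le N$, be bounded harmonic
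functions. Suppose that $g_1,\ldots,g_N$ are $(N+2)$-regular at every
point of a subset of $\mathbb T$ of positive measure. If
$T_{\varphi_1}\cdots T_{\varphi_N}$ has finite rank, then some
$\varphi_j$ is identically zero.
\end{theorem}

Nothing is assumed about the $f_j$, so the symbols in Theorem \ref{T2}
may all be discontinuous at every boundary point. By taking adjoints,
the hypothesis may be placed on the $f_j$ instead. We do not settle
Problem \ref{Q1} for $N\ge4$ without such a hypothesis.

The main step in the proof of Theorem \ref{T1} derives regularity from
the operator equation. We test the product on polynomials that depend on
the point of evaluation and vanish there to high order. This exhibits
$f_1$ as a quotient of two functions that are smooth up to the boundary.
Luecking's theorem \cite{Luecking2008} shows that the denominator can be
chosen nonzero. Near a regular point, an outer factor acts as a
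first-order differential operator on primitives. Integration by parts
then produces an explicit function that must decay at the boundary.
These two steps occupy Sections \ref{S3} and \ref{S4}.

Passing from a symbol to its Laplacian and then to a finite-rank
Toeplitz operator follows the work of Ahern \cite{Ahern2004} and Rao
\cite{Rao2010} on the range of the Berezin transform. Test functions
concentrated at a boundary point were used for zero products in
\cite{ChoeKoo2006}, and test functions carrying a free parameter are
central to \cite{LiuQinHuang2026}.

\section{Regular points and Toeplitz operators}\label{S2}

We write $\rho(z)=1-|z|^2$, $\|\cdot\|_q$ for the norm of
$L^q(\mathbb D,dA)$, and $|E|$ for the normalized length of
$E\subset\mathbb T$. A nontangential estimate at $\zeta$ is one that
holds in every Stolz angle at $\zeta$, with a constant depending on the
angle. We use the following published results.
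\begin{itemize}
\item If $v\in L^\infty(\mathbb D)$ and $T_v$ has finite rank, then
$v=0$ almost everywhere (Luecking \cite{Luecking2008}).
\item If $\varphi_1,\varphi_2$ are bounded harmonic functions and
$T_{\varphi_1}T_{\varphi_2}$ has finite rank, then one of them is zero
(Guo, Sun, and Zheng \cite{GuoSunZheng2007}).
\item A holomorphic function on $\mathbb D$ with nontangential limit
zero on a set of positive measure is identically zero (Privalov, see
\cite[Chapter III]{Koosis1998}).
\end{itemize}

Let $\varphi=f+\overline g$ be bounded and harmonic. Since
$f'=\partial\varphi$ and $\overline{g'}=\overline\partial\varphi$, the
interior estimates for harmonic functions give
\begin{equation}\label{E1}
|f|+|g|\le C\log(2/\rho),\qquad
|f^{(k)}|+|g^{(k)}|\le C_k\rho^{-k}\quad(k\ge1).
\end{equation}
Let $E(\varphi)\subset\mathbb T$ be the set where $\varphi$ has
nontangential limit zero. If $\varphi\not\equiv0$, then
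$|E(\varphi)|<1$. If in addition $f$ or $g$ is constant, then
$|E(\varphi)|=0$.

The functions $f$ and $g$ need not be bounded. We therefore work on the
algebra $\mathcal A$ of holomorphic functions in
$\mathcal L=\bigcap_{q<\infty}L^q(\mathbb D)$, which contains
$\mathcal H$. The projection $P$ is bounded on $L^q$ for $1<q<\infty$
\cite{Zhu2007}, so $T_u$ preserves $\mathcal A$ for $u\in\mathcal L$.
On $\mathcal A$ we have $T_{\overline g}T_u=T_{\overline gu}$ whenever
$g\in\mathcal A$.

Let $P_+$ be the Riesz projection on $\mathbb T$. The function
$T_{\overline z^k}z^n$ equals $\frac{n-k+1}{n+1}z^{n-k}$ for $k\le n$
and is zero for $k>n$. Hence, for $g\in\mathcal H$ and every polynomial
$H$,
\begin{equation}\label{E2}
T_{\overline g}H'=\bigl(P_+(\overline gH)\bigr)',
\end{equation}
and $P_+(\overline gH)$ is again a polynomial.

\begin{lemma}\label{L1}
Let $\varphi=f+\overline g$ be bounded and harmonic, and let $g$ be
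$m$-regular at $\zeta$. There are a polynomial $p$ and a function
$\gamma\in\mathcal H$ such that, with $\psi=f+p$,
\begin{equation}\label{E3}
T_\varphi H'=\psi H'+p'H+T_{\overline\gamma}\bigl((z-\zeta)^mH\bigr)'
\end{equation}
for every holomorphic $H$ with $H'\in\mathcal A$. If $\varphi$ has a
nontangential limit at $\zeta$, then $\psi$ has the same limit. If
$\zeta$ is a density point of $E(\varphi)$, then for every $\kappa<m$,
\begin{equation}\label{E4}
\psi=O(\rho^\kappa),\qquad \psi'=O(\rho^{\kappa-1})
\quad\text{nontangentially at }\zeta.
\end{equation}
\end{lemma}

\begin{proof}
Write $g=p_0+(z-\zeta)^m\gamma_0$ with $\gamma_0\in\mathcal H$. Put
$r(z)=\overline{p_0(1/\overline z)}$, and let $p$ be the Taylor
polynomial of $r$ at $\zeta$ of order $m-1$. The rational function
$(r-p)/(z-\zeta)^m$ has no pole on the Riemann sphere except possibly at
the origin, so it is a polynomial in $1/z$. On $\mathbb T$ we have
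$\overline{z-\zeta}=-\overline\zeta\,\overline z\,(z-\zeta)$. Thus there
is $\gamma\in\mathcal H$ with
\begin{equation}\label{E5}
\overline g=p+(z-\zeta)^m\overline\gamma
\quad\text{almost everywhere on }\mathbb T.
\end{equation}
For a polynomial $H$, we multiply \eqref{E5} by $H$, apply $P_+$, and
differentiate. By \eqref{E2}, this gives \eqref{E3}. The general case
follows by approximating $H'$ by polynomials in $L^4(\mathbb D)$, since
both sides then converge in $A^2$.

As $\gamma_0=O(\rho^{-1/2})$, the function $g$ tends nontangentially to
$p_0(\zeta)=\overline{p(\zeta)}$. Hence $\psi-\varphi=p-\overline g$
tends nontangentially to zero.

Now let $\zeta$ be a density point of $E(\varphi)$. Fix $0<b<1$, let
$\omega_z$ be harmonic measure at $z$, and put
$$
I_z=\{t\in E(\varphi):|t-\zeta|\le\rho(z)^b\}.
$$
Then $\omega_z(I_z)\to1$ as $z\to\zeta$ nontangentially. By \eqref{E5},
$|\psi|\le\rho(z)^{bm}|\gamma|$ almost everywhere on $I_z$. Since
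$\psi\in H^1$, Jensen's inequality gives, for every finite $q$,
$$
\begin{aligned}
\log|\psi(z)|
&\le bm\,\omega_z(I_z)\log\rho(z)
+\int_{\mathbb T}\log(1+|\psi|+|\gamma|)\,d\omega_z\\
&\le bm\,\omega_z(I_z)\log\rho(z)+\frac1q\log\frac{C_q}{\rho(z)}.
\end{aligned}
$$
Taking $b$ close to $1$ and $q$ large proves the first estimate in
\eqref{E4}. The second follows from Cauchy's estimate in a wider angle.
\end{proof}

The next fact is standard.

\begin{lemma}\label{L2}
If $\varphi_1,\ldots,\varphi_N$ are bounded and harmonic and
$T_{\varphi_1}\cdots T_{\varphi_N}$ is compact, then
$|E(\varphi_1)\cup\cdots\cup E(\varphi_N)|=1$.
\end{lemma}

\begin{proof}
Let $k_a$ be the normalized Bergman kernel and
$\sigma_a(z)=(a-z)/(1-\overline az)$. Suppose each $\varphi_j$ has a
nontangential limit $\varphi_j(\zeta)$, and let $a\to\zeta$ radially.
For fixed $z$, the point $\sigma_a(z)$ tends to $\zeta$ nontangentially.
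Dominated convergence gives
$$
\|T_{\varphi_j}k_a-\varphi_j(\zeta)k_a\|_2^2
\le\int_{\mathbb D}|\varphi_j\circ\sigma_a-\varphi_j(\zeta)|^2\,dA
\longrightarrow0.
$$
Therefore $\|T_{\varphi_1}\cdots T_{\varphi_N}k_a\|_2$ tends to
$\prod_j|\varphi_j(\zeta)|$. This limit is zero because $k_a\to0$
weakly.
\end{proof}

\section{Automatic regularity}\label{S3}

In this section, $\varphi_j=f_j+\overline{g_j}$, $j=1,2,3$, are bounded
harmonic functions. Let $\mathcal P$ be the space of polynomials and
$\mathcal M$ the field of meromorphic functions on $\mathbb D$. Put
$QH=P_+(\overline{g_3}H)$ for $H\in\mathcal P$, so that
\begin{equation}\label{E6}
T_{\varphi_3}H'=f_3H'+(QH)'.
\end{equation}
For a $\mathbb C$-linear map $S:\mathcal P\to\mathcal M$ and an integer
$s\ge0$, define
$$
(\Delta^sS)(H)=\sum_{i=0}^s(-1)^{s-i}\binom si z^{-i}S(z^iH).
$$
We write $S_1\sim S_2$ if $S_1-S_2$ has finite rank, that is, if the two
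maps agree on a subspace of finite codimension. Each $\Delta^s$
preserves this relation.

\begin{lemma}\label{L3}
Let $a_j,b_j\in\mathcal M$ and
\begin{equation}\label{E7}
S(H)=\sum_{j=1}^d\bigl(a_jH^{(j)}+b_j(QH)^{(j)}\bigr).
\end{equation}
Then $\Delta^dS\sim d!\,z^{-d}(a_d+b_dQ)$ and $\Delta^{d+1}S\sim0$.
\end{lemma}

\begin{proof}
Suppose the Fourier coefficients of $\overline{g_3}H$ with indices
$-1,\ldots,-d-1$ vanish. Such $H$ form a subspace of finite codimension,
and they satisfy $Q(z^iH)=z^iQH$ for $0\le i\le d+1$. By Leibniz's rule,
$z^{-i}S(z^iH)$ is then, for these $i$, a polynomial in $i$ of degree at
most $d$. The coefficient of $i^d$ is $z^{-d}(a_dH+b_dQH)$. Taking
finite differences in $i$ proves both statements.
\end{proof}

\begin{proposition}\label{P1}
Suppose that $X=T_{\varphi_1}T_{\varphi_2}T_{\varphi_3}$ has finite rank
and that $g_2$ and $f_3$ are nonconstant. Let $m\ge1$.
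\begin{enumerate}
\item\label{P1a} The derivative $f_1^{(m)}$ is bounded near almost every
point of $\mathbb T$.
\item\label{P1b} If $|E(\varphi_3)|>0$, the same is true of $F^{(m)}$
for every $F$ in the range of $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $n=m+2$ and let $\mathbb K=\mathbb C(z)$. Consider the maps
$$
H\mapsto H^{(j)},\qquad H\mapsto(QH)^{(j)},\qquad 1\le j\le n.
$$
Extend them to $\mathbb K$-linear functionals on
$\mathbb K\otimes_{\mathbb C}\mathcal P$, and let $\mathcal N$ be their
common kernel.

Take $\tau=\sum_ir_i\otimes H_i\in\mathcal N$, where the $r_i$ are
polynomials. The two polynomials $\sum_ir_i(z)H_i'(\xi)$ and
$\sum_ir_i(z)(QH_i)'(\xi)$ are then divisible by $(\xi-z)^n$. By
\eqref{E6}, there are polynomials $\alpha,\beta$ in two variables with
$$
\sum_ir_i(z)(T_{\varphi_3}H_i')(\xi)
=(\xi-z)^n\bigl(f_3(\xi)\alpha(z,\xi)+\beta(z,\xi)\bigr).
$$
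For $v\in\mathcal L$, define
$$
\begin{aligned}
D_v(z)&=\sum_ir_i(z)(T_vT_{\varphi_3}H_i')(z)\\
&=\int_{\mathbb D}v(\xi)\frac{(\xi-z)^n}{(1-z\overline\xi)^2}
\bigl(f_3(\xi)\alpha(z,\xi)+\beta(z,\xi)\bigr)\,dA(\xi).
\end{aligned}
$$
Since $|\xi-z|\le|1-z\overline\xi|$, differentiation under the integral
shows that the derivatives of $D_v$ up to order $n-2=m$ are bounded on
$\mathbb D$. The identity
$T_{\varphi_1}T_{\varphi_2}=f_1T_{\varphi_2}+T_{\overline{g_1}\varphi_2}$
on $\mathcal A$ gives
\begin{equation}\label{E8}
f_1D_{\varphi_2}+D_{\overline{g_1}\varphi_2}=\sum_ir_i\,XH_i'.
\end{equation}
Both parts of the proposition follow from suitable choices of $\tau$.

To prove (\ref{P1a}), let $\mathcal P_X=\{H\in\mathcal P:XH'=0\}$, a
subspace of finite codimension. Let
$\lambda:\mathbb K\otimes\mathcal P_X\to\mathcal M$ be the
$\mathbb K$-linear extension of $H\mapsto T_{\varphi_2}T_{\varphi_3}H'$.
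We claim that $\lambda$ is not identically zero on
$\mathcal N\cap(\mathbb K\otimes\mathcal P_X)$.

Suppose otherwise. Then $\lambda$ factors through the $2n$ functionals
above, so it is a linear combination of them with coefficients in
$\mathcal M$. Put $u=\overline{g_2}\varphi_3$. Since
$$
T_{\varphi_2}T_{\varphi_3}H'=f_2\bigl(f_3H'+(QH)'\bigr)+T_uH',
$$
the map $S_0(H)=zT_uH'$ agrees on $\mathcal P_X$ with a map of the form
\eqref{E7} with $d=n$. By Lemma \ref{L3}, $\Delta^sS_0\sim0$ for
$s=n+1$.

For $h\in A^2$ and $l\ge0$, the coefficient of $z^l$ in $zh$ is
$\langle h,(z^l)'\rangle$. Hence, for $k\ge0$, the Laurent coefficient
of $z^k$ in $(-1)^s(\Delta^sS_0)(H)$ is
$$
\begin{aligned}
\sum_{i=0}^s(-1)^i\binom si
\int_{\mathbb D}u\,(z^iH)'\,\overline{(z^{i+k})'}\,dA
&=\int_{\mathbb D}u\,\partial\overline\partial
\bigl(\rho^sH\overline z^k\bigr)\,dA\\
&=\int_{\mathbb D}\rho^s\,\overline{g_2'}f_3'\,H\overline z^k\,dA.
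\end{aligned}
$$
The integration by parts has no boundary terms, by \eqref{E1} and
$s\ge4$. Thus the Toeplitz operator with bounded symbol
$\rho^s\overline{g_2'}f_3'$ vanishes on a subspace of finite codimension
in $\mathcal P$, and so has finite rank. Luecking's theorem gives
$g_2'f_3'\equiv0$, contrary to the hypothesis. This proves the claim.

Choose $\tau\in\mathcal N\cap(\mathbb K\otimes\mathcal P_X)$ with
$\lambda(\tau)\ne0$, and clear denominators. Then
$D_{\varphi_2}=\lambda(\tau)\not\equiv0$, and the right side of
\eqref{E8} vanishes. Therefore
$$
f_1=-D_{\overline{g_1}\varphi_2}/D_{\varphi_2}.
$$
The denominator is holomorphic and extends continuously to
$\overline{\mathbb D}$, so it is nonzero at almost every point of
$\mathbb T$. Near any such point, $f_1^{(m)}$ is bounded.

To prove (\ref{P1b}), let $F_1,\ldots,F_R$ be a basis for the range of
$X$, and write $XH'=\sum_\nu c_\nu(H)F_\nu$. As polynomials are dense in
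$A^2$, the map $c=(c_\nu):\mathcal P\to\mathbb C^R$ is onto. We claim
that its $\mathbb K$-linear extension maps $\mathcal N$ onto
$\mathbb K^R$.

If not, some combination $S=\sum_\nu t_\nu c_\nu$, with
$t_\nu\in\mathbb K$ not all zero, vanishes on $\mathcal N$. On
$\mathcal P$, the map $S$ is nonzero, has finite rank, and has the form
\eqref{E7} with rational coefficients. We may assume that these
coefficients are polynomials and that $(a_d,b_d)\ne(0,0)$. By Lemma
\ref{L3}, $a_dH+b_dQH=0$ on a subspace of finite codimension. For $H$ in
that subspace,
$$
(a_d+b_d\overline{g_3})H=b_d(\overline{g_3}H-QH)
\quad\text{on }\mathbb T.
$$
The Fourier spectrum of the right side has an upper bound independent of
$H$. If $a_d+b_d\overline{g_3}$ were nonzero, it would have a highest
frequency $e$, and the left side would have highest frequency
$e+\deg H$. Since $\deg H$ can be arbitrarily large, we must have
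$a_d+b_d\overline{g_3}=0$. It follows that $b_d\varphi_3=b_df_3-a_d$ on
$\mathbb T$. This $H^2$ function vanishes on $E(\varphi_3)$, so it is
zero. As $\varphi_3\not\equiv0$, we obtain $b_d=0$ and then $a_d=0$,
a contradiction.

For each $\nu$, we can therefore choose $\tau\in\mathcal N$ with
polynomial coefficients for which the right side of \eqref{E8} is
$rF_\nu$, where $r$ is a nonzero polynomial. Part (\ref{P1b}) now
follows from \eqref{E8} and part (\ref{P1a}).
\end{proof}

\section{A cancellation lemma}\label{S4}

We first recover a value of a real-analytic symbol from its radial
moments, with a H\"older bound.

\begin{lemma}\label{L4}
There are absolute constants $C>0$ and $\theta\in(0,1)$ with the
following property. Let $V$ be holomorphic on $\mathbb D^2$, and suppose
that $|V(z,w)|\le M\rho(z)^{-2}\rho(w)^{-2}$ and
$$
\left|\int_{\mathbb D}\rho(z)^4V(z,\overline z)|z|^{2k}\,dA(z)\right|
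\le2^k\varepsilon,\qquad k\ge0.
$$
Then $|V(0,0)|\le C\varepsilon^\theta M^{1-\theta}$.
\end{lemma}

\begin{proof}
We may assume that $M=1$ and $\varepsilon\le1$. Define
$$
b(t)=\frac{(1-t)^4}{2\pi}\int_0^{2\pi}
V(\sqrt t\,e^{ix},\sqrt t\,e^{-ix})\,dx,\qquad |t|<1.
$$
The integral retains only the diagonal terms of the Taylor series of
$V$, so $b$ is holomorphic. It satisfies
$|b(t)|\le|1-t|^4(1-|t|)^{-4}$ and $b(0)=V(0,0)$. The integrals in the
hypothesis are $\int_0^1b(t)t^k\,dt$. Consequently,
$$
B(s)=\int_0^1\frac{b(t)}{s-t}\,dt
$$
satisfies $|B(s)|\le\varepsilon$ for $|s|\ge4$.

Let $U=\{|s-\frac12|<\frac14\}$. Replacing the segment
$[\frac14,\frac34]$ in the integral by the lower half of $\partial U$
continues $B$ from the upper half-plane to a function $B_+$ on
$\{\operatorname{Im}s>0\}\cup U$. The upper half of $\partial U$
similarly gives $B_-$ on $\{\operatorname{Im}s<0\}\cup U$. On each
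compact subset of its domain, $B_\pm$ has a bound independent of $V$.
The three-circles theorem, applied along a fixed chain of disks starting
at $\pm5i$, gives
$$
|B_\pm(s)|\le C\varepsilon^{\theta_1},\qquad |s-\tfrac12|\le\tfrac18,
$$
with an absolute $\theta_1>0$. By Cauchy's formula, $B_--B_+=2\pi ib$ on
$U$. A second chain of disks, from $\frac12$ to $0$, transfers the
resulting bound on $b$ to the origin.
\end{proof}

Fix an integer $m$ with $\theta m\ge22$. In the next statement, $\psi$
and $\widetilde\psi$ are the functions that Lemma \ref{L1} associates
with $\varphi$ and $\widetilde\varphi$.

\begin{proposition}\label{P2}
Let $\varphi=f+\overline g$ and
$\widetilde\varphi=\widetilde f+\overline{\widetilde g}$ be bounded and
harmonic, with $g$ and $\widetilde g$ both $m$-regular at $\zeta$. Let
$u=\sum_iF_i\overline{G_i}$ be a bounded function, where the sum is
finite and $F_i,G_i\in\mathcal A$. Suppose that
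$X=T_{\widetilde\varphi}^*T_uT_\varphi$ has finite rank and that every
function in its range has bounded $m$th derivative near $\zeta$. Then
\begin{equation}\label{E9}
\Xi=\sum_i(\psi F_i'+f'F_i)\,
\overline{(\widetilde\psi G_i'+\widetilde f'G_i)}
\end{equation}
satisfies $|\Xi|+|\partial\Xi|=O(\rho^3)$ nontangentially at $\zeta$.
\end{proposition}

\begin{proof}
For $H,K$ holomorphic near $\overline{\mathbb D}$, put
$$
q_j(H)=\sup_{\mathbb D}|z-\zeta|^j(|H|+|H'|)
$$
and
$$
\mathfrak b(H,K)=\int_{\mathbb D}u\,(\psi H'+p'H)\,
\overline{(\widetilde\psi K'+\widetilde p'K)}\,dA.
$$
The last term in \eqref{E3} has $A^2$ norm at most $Cq_{m-1}(H)$.
Since
$\langle XH',K'\rangle
=\langle uT_\varphi H',T_{\widetilde\varphi}K'\rangle$, it follows that
$$
|\mathfrak b(H,K)-\langle XH',K'\rangle|
\le C\bigl(q_{m-1}(H)q_0(K)+q_0(H)q_{m-1}(K)\bigr).
$$
Each function $F$ in the range of $X$ is the sum of a polynomial and an
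element of $(z-\zeta)^mA^2$. The pairing of that polynomial with $K'$ is
controlled by $\sup_{|z|\le1/2}|K'|$. Hence
$|\langle F,K'\rangle|\le C_Fq_{m-1}(K)$. As $X$ has finite rank, we
conclude that
\begin{equation}\label{E10}
|\mathfrak b(H,K)|
\le C\bigl(q_{m-1}(H)q_0(K)+q_0(H)q_{m-1}(K)\bigr).
\end{equation}

Functions in $\mathcal A$ are $O(\rho^{-1})$, and their derivatives are
$O(\rho^{-2})$. Since $\psi F_i'+f'F_i=(\psi F_i)'-p'F_i$, each
holomorphic factor in \eqref{E9} is $O(\rho^{-2})$ on $\mathbb D$. The
same bounds justify two integrations by parts in
\begin{equation}\label{E11}
\begin{aligned}
\sum_{j=0}^4(-1)^j\binom4j\mathfrak b(z^jH,z^jH)
&=\int_{\mathbb D}u\,(\psi\partial+p')
\bigl(\overline{\widetilde\psi}\,\overline\partial
+\overline{\widetilde p'}\bigr)(\rho^4|H|^2)\,dA\\
&=\int_{\mathbb D}\rho^4\,\Xi\,|H|^2\,dA.
\end{aligned}
\end{equation}

Let $a$ lie in a fixed Stolz angle at $\zeta$. Put $\delta=\rho(a)$ and
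$$
H_k(z)=\left(\frac{\delta}{1-\overline az}\right)^m\sigma_a(z)^k,
\qquad k\ge0.
$$
On $\mathbb D$ we have $|1-\overline az|\ge\delta/2$ and
$|z-\zeta|\le C|1-\overline az|$. For $0\le j\le4$, these inequalities
give
$$
q_0(z^jH_k)\le C(k+1)\delta^{-1},\qquad
q_{m-1}(z^jH_k)\le C(k+1)\delta^{m-2}.
$$
Insert $H_k$ in \eqref{E11}, apply \eqref{E10}, and substitute
$z=\sigma_a(\xi)$. The result is
$$
\delta^6\left|\int_{\mathbb D}\rho(\xi)^4\,\Xi(\sigma_a(\xi))\,
|1-\overline a\xi|^{2m-12}|\xi|^{2k}\,dA(\xi)\right|
\le C(k+1)^2\delta^{m-3}.
$$
By \eqref{E9}, the function
$\Xi(\sigma_a(\xi))|1-\overline a\xi|^{2m-12}$ equals
$V(\xi,\overline\xi)$ for a holomorphic function $V$ on $\mathbb D^2$.
Since $\rho(\sigma_a(\xi))\ge\delta\rho(\xi)/4$, Lemma \ref{L4} applies
with $M=C\delta^{-4}$ and $\varepsilon=C\delta^{m-9}$. It yields
$$
|\Xi(a)|=|V(0,0)|\le C\delta^{\theta m-9}\le C\delta^{13}.
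$$

Finally, the disk of radius $r=\delta^{10}/4$ about $a$ lies in a wider
Stolz angle. On that disk, $\Xi=O(\delta^{13})$, and the second
derivatives of $\Xi$ are $O(\delta^{-6})$ by Cauchy's estimates.
Taylor's formula gives
$$
|\partial\Xi(a)|\le C(r^{-1}\delta^{13}+r\delta^{-6})\le C\delta^3.
\qedhere
$$
\end{proof}

\section{Finite products}\label{S5}

\begin{proof}[Proof of Theorem \ref{T1}]
Only the implication from (\ref{T1b}) to (\ref{T1c}) needs proof.
Suppose that $X=T_{\varphi_1}T_{\varphi_2}T_{\varphi_3}$ has finite rank
and that no symbol is zero. Write $\varphi_j=f_j+\overline{g_j}$ and
$E_j=E(\varphi_j)$. Each $E_j$ has measure less than one. By Lemma
\ref{L2}, at least two of the three sets have positive measure. Passing
to $X^*$ replaces the symbols by
$\overline{\varphi_3},\overline{\varphi_2},\overline{\varphi_1}$.

The two-factor theorem of Guo, Sun, and Zheng shows that $\varphi_2$ is
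nonconstant. If $g_1$ were constant, then $T_{\varphi_1}$ would be an
injective multiplication operator, and $T_{\varphi_2}T_{\varphi_3}$
would have finite rank. The same theorem excludes this. Thus $g_1$ is
nonconstant, and by considering $X^*$, so is $f_3$. Let $m$ be the
integer fixed in Section \ref{S4}.

\emph{Case 1: both $f_2$ and $g_2$ are nonconstant.}
After passing to the adjoint if necessary, we have $|E_3|>0$. By
Proposition \ref{P1}, $f_1$ and all functions in the range of $X$ have
bounded $m$th derivatives near almost every $\zeta\in\mathbb T$. Part
(\ref{P1a}) of that proposition, applied to $X^*$, gives the same
property for $g_3$. At almost every $\zeta$, we can therefore apply
Proposition \ref{P2} with $\varphi=\varphi_3$,
$\widetilde\varphi=\overline{\varphi_1}=g_1+\overline{f_1}$, and
$u=f_2+\overline{g_2}$. Here
$$
\Xi=(\psi f_2'+f_3'f_2)\,\overline{g_1'}
+f_3'\,\overline{(\widetilde\psi g_2'+g_1'g_2)}.
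$$
Eliminating the second summand gives
\begin{equation}\label{E12}
f_3'\,\partial\Xi-f_3''\,\Xi
=\overline{g_1'}\bigl(f_3'(\psi f_2')'-f_3''\psi f_2'\bigr)
+\overline{g_1'}\,(f_3')^2f_2'.
\end{equation}
The left side is $O(\rho)$ nontangentially, by Proposition \ref{P2} and
\eqref{E1}. If $\zeta$ is also a density point of $E_3$, then \eqref{E4}
with $\kappa=5$ shows that the first term on the right is $O(\rho)$.
Hence the holomorphic function $g_1'(f_3')^2f_2'$ has nontangential
limit zero at almost every point of $E_3$. By Privalov's theorem it
vanishes identically. This is impossible, since $g_1,f_2,f_3$ are
nonconstant.

\emph{Case 2: one of $f_2$ and $g_2$ is constant.}
Now $|E_2|=0$, so both $E_1$ and $E_3$ have positive measure. After
passing to the adjoint if necessary, we may write
$\varphi_2=\overline{g_2}$ with $g_2$ nonconstant. Then
$X=T_{\varphi_1}T_u$, where
$$
u=\overline{g_2}\varphi_3=f_3\overline{g_2}+\overline{g_2g_3}.
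$$
By Proposition \ref{P1}, we can apply Proposition \ref{P2} at almost
every $\zeta$ with $\widetilde\varphi=\overline{\varphi_1}$ and
$\varphi=f=\psi=1$. In this case,
$$
\Xi=f_3'\,\overline{\widetilde\psi g_2'}+f_3'\,\overline{g_1'g_2}.
$$
At a density point of $E_1$, the first term tends nontangentially to
zero by \eqref{E1} and \eqref{E4}. So $f_3'g_1'g_2$ has nontangential
limit zero at almost every point of $E_1$. Privalov's theorem again
gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that $X=T_{\varphi_1}\cdots T_{\varphi_N}$ has rank $R$ and that
no symbol is zero. In this proof, put $m=N+2$. If $|E(\varphi_j)|>0$,
then $f_j$ is nonconstant, and $f_j'$ has nontangential limit zero only
on a null set. We can thus choose a point $\zeta$ at which all $g_j$ are
$m$-regular and, for each $j$, one of the following holds:
\begin{enumerate}
\item[(a)] $\varphi_j$ has a nonzero nontangential limit at $\zeta$;
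\item[(b)] $\zeta$ is a density point of $E(\varphi_j)$, and $f_j'$ does
not have nontangential limit zero there.
\end{enumerate}
After a rotation, $\zeta=1$. Let $p_j,\gamma_j,\psi_j$ be given by Lemma
\ref{L1}, and set
$$
Jh(z)=\int_0^zh(\xi)\,d\xi,\qquad L_jh=\psi_jh+p_j'Jh.
$$
In case (a), $\psi_j(r)$ has a nonzero limit as $r\uparrow1$. In case
(b), \eqref{E4} gives $\psi_j(r)=o(1-r)$ and shows that $f_j'$ tends
nontangentially to $-p_j'(1)$. In particular, $p_j'(1)\ne0$.

Fix distinct numbers $\alpha_0,\ldots,\alpha_R\in[N+1,N+2]$. For each
$0<s<1$, choose a unit vector $(c_\nu(s))\in\mathbb C^{R+1}$ such that
$$
h_s(z)=\sum_{\nu=0}^Rc_\nu(s)(1-sz)^{-\alpha_\nu}
$$
satisfies $Xh_s=0$. Put $h_{s,N+1}=h_s$ and $h_{s,j}=L_jh_{s,j+1}$.
These functions belong to $\mathcal A$. For $0\le t\le1$, we have
$|1-tz|\ge\frac14(|1-z|+1-t)$. Together with \eqref{E1}, this gives by
induction
$$
|h_{s,j}(z)|+\frac{|Jh_{s,j}(z)|}{|1-z|}
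\le\frac{C\log^{N+1-j}(2/\rho(z))}{|1-z|^m},
$$
with $C$ independent of $s$. Hence the functions
$$
e_{s,j}=T_{\overline{\gamma_j}}\bigl((z-1)^mJh_{s,j+1}\bigr)'
$$
are bounded in $A^2$ uniformly in $s$. By \eqref{E3},
$T_{\varphi_j}h_{s,j+1}=h_{s,j}+e_{s,j}$, and so
$$
0=Xh_s=h_{s,1}+\sum_{j=1}^NT_{\varphi_1}\cdots T_{\varphi_{j-1}}e_{s,j}.
$$
Thus $h_{s,1}$ is bounded in $A^2$. Let $s\uparrow1$ along a sequence
for which the coefficients converge to a unit vector $(c_\nu)$. Locally
uniform convergence and Fatou's lemma give
\begin{equation}\label{E13}
L_1\cdots L_Nh\in A^2,\qquad
h(z)=\sum_{\nu=0}^Rc_\nu(1-z)^{-\alpha_\nu}.
\end{equation}

We now follow the growth along the radius. Suppose that $F(r)$ is
asymptotic to $c(1-r)^{-\alpha}$, where $c\ne0$ and $\alpha>1$. In case
(a), $L_jF(r)$ is asymptotic to a nonzero multiple of $(1-r)^{-\alpha}$.
In case (b), it is asymptotic to
$$
\frac{c\,p_j'(1)}{\alpha-1}(1-r)^{1-\alpha}.
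$$
The function $h$ has such an asymptotic form with exponent at least
$N+1$, and each factor lowers the exponent by at most one. Therefore
$|L_1\cdots L_Nh(r)|\ge c(1-r)^{-1}$ for some $c>0$ and all $r$ near
$1$. This contradicts \eqref{E13}, since every function in $A^2$ is
$o((1-r)^{-1})$.
\end{proof}

\begin{remark}\label{R1}
The number three enters twice. In Proposition \ref{P1}, the product of
the last two factors is a single Toeplitz operator plus terms of the
form \eqref{E7}, which makes Luecking's theorem available. In
Proposition \ref{P2}, only one Toeplitz operator lies between the two
outer factors. Longer products would require a substitute for both
facts.
\end{remark}

\end{document}
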